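# A short proof of the Kahn–Levine slice theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Levine computed the slices of the $K$-theory of a central simple algebra. We deduce their theorem from two elementary observations. The automorphism group of a module is open in a vector bundle, and a finite correspondence to $\mathbb A^n$ is moved off the origin by all translations outside a subset of codimension $n$. We then give a short proof of their computation of the slices of a Severi–Brauer variety of prime degree, and recover their application to $SK_2$.

## 1. Results

Let $k$ be a perfect field of any characteristic. This is the hypothesis under which [KL] sets up the slice filtration and proves its theorems. Let $A$ be a central simple $k$-algebra.

For a smooth $k$-scheme $Y$, let $K^A(Y)$ be the $K$-theory spectrum of the $A\otimes_k\mathcal O_Y$-modules that are locally free of finite rank over $\mathcal O_Y$. Let $\mathbb Z_A\subset\mathbb Z$ be the sheaf with transfers whose value on a connected $Y$ is
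$$\mathbb Z_A(Y)=\operatorname{Nrd}K_0(A_{k(Y)})=\operatorname{ind}(A_{k(Y)})\,\mathbb Z .$$
Write $s_n$ for the $n$-th slice and $EM:DM^{\rm eff}(k)\to SH^{S^1}(k)$ for the Eilenberg–Mac Lane functor. The two main theorems of [KL] are as follows.

**Theorem 1.** *For every $n\ge0$ there is a canonical isomorphism*
$$s_nK^A\simeq EM(\mathbb Z_A(n)[2n]).$$

**Theorem 2.** *If $A$ has prime degree $\ell$ and $X$ is its Severi–Brauer variety, then*
$$s_nM(X)\simeq\mathbb Z_{A^{\otimes(n+1)}}(n)[2n]\quad\text{for }0\le n\le\ell-1,$$
*and the other slices vanish.*

### Earlier proofs

Levine [L] proved the case $A=k$ of Theorem 1. Kahn and Levine proved the general case by developing the homotopy coniveau tower with coefficients in $A$. They use twisted cycle complexes, localization theorems, semilocal simplices and $K$-regularity results for singular rings.

The simplest earlier proof I know is due to Elmanto, Nardin and Yakerson [ENY], who also treat Azumaya algebras over a smooth base. They represent the rank zero part of $K^A$ by a twisted infinite Grassmannian and use its rationality. They then apply framed transfers and the methods of Bachmann–Elmanto [BE], which rest on motivic infinite loop space theory.

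### What is new

We prove both theorems with integral coefficients. The proof of Theorem 1 has three steps.

1. The open immersion $\operatorname{Aut}(P)\subset\operatorname{End}(P)$ gives $s_0K^A=\mathbb Z_A$.
2. A translation argument shows that the spectrum associated with an effective motive is effective.
3. The Chern character exhibits the two spectra to be compared as the same subobject of rational motivic cohomology.

No Grassmannian, cycle complex, semilocal simplex or framed transfer has to be constructed. The case $A=k$ is not assumed and is proved along with the rest. Like both earlier proofs, we use Levine's general theorem (F1) below, which compares the $S^1$-stable and $\mathbb P^1$-stable slices of an arbitrary spectrum. We need only its statement.

For Theorem 2 we keep Kahn and Levine's idea of combining Quillen's computation of $K(X)$ with Adams operations. Duality replaces their moving-lemma argument, and the identity $\operatorname{End}(\mathbb Z_{A,(\ell)})=\mathbb Z_{(\ell)}$ replaces their computation of Chow sheaves.

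The birational approach to slices comes from [V1], [KS] and [BE]. Step 2 is related to Suslin's rational contractions [S2], which Bachmann and Fasel [BF] combine with semilocal simplices to prove effectivity. Comparing spectra in the effective heart, as in step 3, is also the strategy of [BF].

## 2. Background

We omit $k$ from the notation and regard $SH^{S^1}$, $SH$ and $DM$ as stable $\infty$-categories. Presheaves are defined on smooth separated $k$-schemes of finite type, and colimits are homotopy colimits. Put $T=\mathbb A^1/\mathbb G_m\simeq\mathbb P^1$.

An object is *$n$-effective* if it lies in the localizing subcategory generated by the $T^n\wedge Y_+$ with $Y$ smooth, or by the $M(Y)(n)$ in the case of $DM$. *Effective* means $0$-effective. We write $f_nE\to E$ for the $n$-effective cover and $s_nE=f_nE/f_{n+1}E$. These functors preserve colimits. In $SH$ we have $s_n(T\wedge E)=T\wedge s_{n-1}E$, and likewise for $f_n$ and in $DM$.

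Let $\omega:SH\to SH^{S^1}$ be the infinite $T$-loop functor, with left adjoint $\sigma$, and let $H:DM\to SH$ be the forgetful functor. Both $\omega$ and $H$ preserve colimits, and $H(M(1)[2])=T\wedge HM$. By the cancellation theorem [V2], $DM^{\rm eff}$ is a full subcategory of $DM$, so $\omega H=EM$ on it. The spectrum $EM(M(Y))$ is the motivic localization of the presheaf $\mathbb Z_{\rm tr}(Y)$ [MVW, Lecture 14].

By Quillen's theorems [Q], $K^A$ is an $\mathbb A^1$-invariant Nisnevich sheaf of spectra, and the Bott element gives $K^A\simeq\Omega_TK^A$. So there is a spectrum $KGL^A=(K^A,K^A,\dots)$ with
$$\omega KGL^A=K^A,\qquad T\wedge KGL^A\simeq KGL^A .$$
For $A=k$ this is $KGL$.

Besides these foundations, Theorem 1 uses three published facts, none of which involves $A$.

* **(F1)** The functor $\omega$ commutes with $f_n$ and $s_n$ for $n\ge0$. See [L, Theorems 7.1.1 and 9.0.3] or [BE, §5].
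* **(F2)** Let $\mathcal H$ be the category of effective spectra $E$ such that the homotopy sheaves of $\omega E$ are concentrated in degree $0$. Then $\mathcal H$ is abelian. The functor $\omega$ from $\mathcal H$ to Nisnevich sheaves of abelian groups is exact and conservative, hence faithful. This follows from Morel's homotopy $t$-structure; see [B, Propositions 4 and 5].
* **(F3)** There is a map $\mathrm{ch}_0:KGL\to H\mathbb Q$ inducing the rank on $K_0$, namely the degree zero part of the Chern character [R2, §6].

## 3. A formal lemma

Call a map of presheaves of spectra an *$n$-equivalence* if the motivic localization of its cofibre is $n$-effective in $SH^{S^1}$. Call a map of presheaves of spaces an $n$-equivalence if it becomes one after applying $\Sigma^\infty_+$.

The $n$-equivalences contain the motivic equivalences, satisfy two-out-of-three, and are closed under colimits. For spaces they are also closed under finite products, because the $n$-effective objects form a tensor ideal.

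**Lemma 3.**

(a) *An open immersion of smooth schemes whose complement has codimension $\ge n$ is an $n$-equivalence.*

(b) *Let $F'\to F\to Q$ be maps of presheaves of spaces. If $F'\times_QY\to F\times_QY$ is an $n$-equivalence for every map $Y\to Q$ from a smooth scheme, then so is $F'\to F$.*

(c) *If a map $M\to N$ of presheaves of $E_\infty$-monoids is an $n$-equivalence of presheaves of spaces, then the map of associated connective spectra $M^{\rm gp}\to N^{\rm gp}$ is an $n$-equivalence.*

*Proof.* (a) Since $k$ is perfect, the complement has a finite stratification by smooth schemes $W$ with trivial normal bundles. By homotopy purity [MV, §3, Theorem 2.23], the cofibre is an iterated extension of objects $T^c\wedge W_+$ with $c\ge n$.

(b) The presheaf $Q$ is the colimit of the representable presheaves mapping to it, and colimits of presheaves of spaces commute with base change. So $F'\to F$ is the colimit of the given maps.

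(c) This is the argument of [V1, Proposition 4.4] and [BE, §5]. The bar construction $BM=\operatorname{colim}_{[m]\in\Delta^{\rm op}}M^m$ is built from finite products and a colimit. Hence $B^rM\to B^rN$ is an $n$-equivalence for every $r$. Now use $M^{\rm gp}=\operatorname{colim}_r\Sigma^{-r}\Sigma^\infty B^rM$. ∎

## 4. Proof of Theorem 1

### Step 1: the zeroth slice

The *reduced rank* of an $A\otimes\mathcal O_Y$-module is its $\mathcal O_Y$-rank divided by $\deg A$. Since $A$ is separable, the map $A\otimes_kP\to P$ splits naturally for every $A$-module $P$. So for a commutative $k$-algebra $R$, an $A_R$-module is projective if and only if it is projective over $R$. We recall a classical fact.

**Lemma 4.** *Let $R$ be a local ring of a smooth scheme, with fraction field $F$, and let $e=\operatorname{ind}(A_F)$. Reduced rank identifies the monoid of isomorphism classes of finitely generated projective $A_R$-modules with $e\mathbb N$.*

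*Proof.* The simple $A_F$-module has reduced rank $e$. A finitely generated $A_R$-lattice in it has a finite projective resolution, because $R$ is regular. So the reduced ranks of projective modules generate the group $e\mathbb Z$.

Let $P,P'$ be projective with $\operatorname{rk}P\le\operatorname{rk}P'$. Over the residue field the algebra is simple, so there is a surjection from the reduction of $P'$ to that of $P$. It lifts to a map $P'\to P$, which is surjective by Nakayama's lemma and therefore splits. Thus the rank determines the module, and the set of ranks is closed under nonnegative differences. ∎

It follows that $\mathbb Z_A$ is the Zariski sheaf associated with $K_0^A$, embedded in $\mathbb Z$ by reduced rank. It is stable under transfers because $\operatorname{ind}(A_F)$ divides $[L:F]\operatorname{ind}(A_L)$ for finite extensions $L/F$.

The presheaf $\mathbb Z_A$ inverts dense open immersions, so it satisfies Nisnevich excision as a presheaf of spectra. It is $\mathbb A^1$-invariant because purely transcendental extensions preserve the index. Hence it is an object of $SH^{S^1}$. Since $\mathbb Z_A(Y\times\mathbb A^1)=\mathbb Z_A(Y\times\mathbb G_m)$, we have $f_1\mathbb Z_A=0$. The same statements hold for the constant sheaf $\mathbb Q$.

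**Proposition 5.** *Reduced rank induces an isomorphism $s_0K^A\simeq\mathbb Z_A$.*

*Proof.* Let $V(Y)$ be the groupoid of the modules defining $K^A(Y)$, an $E_\infty$-monoid under direct sum. Let $\pi_0V$ be the presheaf of isomorphism classes. We claim that $V\to\pi_0V$ is a $1$-equivalence.

A map $Y\to\pi_0V$ is the class of a module $P$ on $Y$. The base change $V\times_{\pi_0V}Y$ is the classifying presheaf of the $Y$-group scheme $G=\operatorname{Aut}_A(P)$:
$$V\times_{\pi_0V}Y\simeq\operatorname*{colim}_{[m]\in\Delta^{\rm op}}G^m ,$$
where the powers are taken over $Y$. The scheme $G^m$ is open in the vector bundle $\operatorname{End}_A(P)^m$ over $Y$, and it is dense because it contains the identity section. By Lemma 3(a) and homotopy invariance, each $G^m\to Y$ is a $1$-equivalence. So is their colimit, and the claim follows from Lemma 3(b).

Let $\mathbb N_A\subset\mathbb Z_A$ be the nonnegative part. By Lemma 4, the map $\pi_0V\to\mathbb N_A$ is bijective on Zariski stalks. Hence $V\to\mathbb N_A$ is a $1$-equivalence, and by Lemma 3(c) so is $V^{\rm gp}\to\mathbb Z_A$.

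The map $V^{\rm gp}\to K^A$ is an equivalence on affine schemes, where exact sequences of these modules split. It is therefore a motivic equivalence. Thus $K^A\to\mathbb Z_A$ has $1$-effective fibre. Since $f_1\mathbb Z_A=0$, this map is the projection to the zeroth slice. ∎

### Step 2: effectivity

**Proposition 6.** *The functor $H:DM\to SH$ preserves effective objects. It commutes with every $f_n$ and $s_n$.*

*Proof.* Fix a smooth scheme $Y$ and $n\ge1$. Let $Q'\subset Q$ be the presheaves of effective finite correspondences (those with nonnegative coefficients) to $Y\times(\mathbb A^n\smallsetminus0)$ and to $Y\times\mathbb A^n$ respectively. We claim that $Q'\to Q$ is an $n$-equivalence.

The group $\mathbb A^n$ acts on $Q$ by translations $\tau_t$. The automorphism $(Z,t)\mapsto(\tau_tZ,t)$ of $Q\times\mathbb A^n$ carries $Q'\times\mathbb A^n$ onto
$$Q''=\{(Z,t):\tau_{-t}Z\in Q'\}.$$
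By homotopy invariance it suffices to show that $Q''\subset Q\times\mathbb A^n$ is an $n$-equivalence. We apply Lemma 3(b) to the projection onto $Q$.

Let $Z\in Q(W)$, and let $D\subset W\times\mathbb A^n$ be the image of the support of $Z$. It is closed and finite over $W$, so it has codimension at least $n$. The support of a pullback of $Z$ is the inverse image of the support of $Z$, since proper intersections on a smooth scheme have positive multiplicities. Therefore
$$Q''\times_QW=(W\times\mathbb A^n)\smallsetminus D .$$
Lemma 3(a) now proves the claim.

By Lemma 3(c), the map
$$\mathbb Z_{\rm tr}(Y\times(\mathbb A^n\smallsetminus0))\longrightarrow\mathbb Z_{\rm tr}(Y\times\mathbb A^n)$$
is an $n$-equivalence. This says that $EM(M(Y)(n)[2n])$ is $n$-effective. Taking shifts and colimits, we find that $EM(M(n)[2n])$ is $n$-effective for every $M\in DM^{\rm eff}$. The standard presentation of a $T$-spectrum by its terms gives
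$$HM\simeq\operatorname*{colim}_n\;T^{-n}\wedge\sigma\,EM(M(n)[2n]),$$
so $HM$ is effective.

By twisting, $H$ preserves $n$-effective objects for all $n\in\mathbb Z$. By adjunction it preserves the condition $f_n=0$. Hence it commutes with $f_n$ and $s_n$. ∎

### Step 3: comparison

Put $S=s_0KGL^A$. By (F1) and Proposition 5 we have $\omega S=\mathbb Z_A$, so $S\in\mathcal H$. By Proposition 6, $H\mathbb Z_A$ and $H\mathbb Q$ also lie in $\mathcal H$.

Forgetting the $A$-action and applying (F3) gives a map
$$KGL^A\longrightarrow KGL\xrightarrow{\ \mathrm{ch}_0/\deg A\ }H\mathbb Q$$
that induces the reduced rank on $K_0^A$. Since $f_1H\mathbb Q=0$, its restriction to $f_0KGL^A$ factors through $S$. We now have two maps in $\mathcal H$,
$$S\longrightarrow H\mathbb Q\longleftarrow H\mathbb Z_A ,$$
and $\omega$ takes each of them to the inclusion $\mathbb Z_A\subset\mathbb Q$.

By (F2), both are monomorphisms, and the composite $S\to H\mathbb Q/H\mathbb Z_A$ is zero. So the first map factors through a map $S\to H\mathbb Z_A$, which is an isomorphism because $\omega$ is conservative. By faithfulness, it is the unique map inducing the identity of $\mathbb Z_A$.

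Bott periodicity now gives
$$s_nKGL^A\simeq T^n\wedge S\simeq H(\mathbb Z_A(n)[2n])\qquad(n\in\mathbb Z).\tag{1}$$
Applying $\omega$ and (F1) proves Theorem 1. ∎

## 5. Proof of Theorem 2

Put $d=\dim X=\ell-1$, and write $\underline{\rm Hom}$ for internal Hom in $SH$ or $DM$. We use three more standard results.

* **Duality** [R1]. The dual of $X_+$ in $SH$ is the Thom spectrum of the negative of the tangent bundle. The dual of $M(X)$ is $M(X)(-d)[-2d]$.
* **Quillen's decomposition** [Q, §8, Theorem 4.1]. Tensoring with powers of the tautological bundle gives $\underline{\rm Hom}(X_+,KGL)\simeq\bigoplus_{i=0}^dKGL^{A^{\otimes i}}$. The summand $i=0$ is pullback along $X\to\operatorname{Spec}k$.
* **Adams operations** [R2, §5]. For $a$ prime to $\ell$, there is an endomorphism $\psi$ of $KGL_{(\ell)}$ that is $a^{-m}\psi^a$ on the $m$-th space.

If $\ell\nmid i$, then $A$ and $A^{\otimes i}$ generate the same subgroup of the Brauer group, so $\mathbb Z_{A^{\otimes i}}=\mathbb Z_A$. If $\ell\mid i$, then $\mathbb Z_{A^{\otimes i}}=\mathbb Z$.

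Set
$$B_c=s_0\,\underline{\rm Hom}(M(X),\mathbb Z(c)[2c]).$$
By duality, $s_nM(X)\simeq B_{d-n}(n)[2n]$. Motivic cohomology vanishes in negative weights, so $B_c=0$ for $c<0$. Since $X$ is geometrically connected, pullback gives $\mathbb Z\simeq f_0\underline{\rm Hom}(M(X),\mathbb Z)$, so $B_0=\mathbb Z$. It remains to show that $B_c\simeq\mathbb Z_A$ for $1\le c\le d$.

**Away from $\ell$.** Let $h\in CH^1(X)[1/\ell]$ be the anticanonical class divided by $\ell$. Its powers define a map
$$M(X)[1/\ell]\to\bigoplus_{i=0}^d\mathbb Z[1/\ell](i)[2i].$$
This becomes an isomorphism over a splitting field of degree dividing $\ell$, so it is an isomorphism by transfer. Hence $B_c[1/\ell]\simeq\mathbb Z[1/\ell]$.

**At $\ell$.** Consider the tower
$$F_c=\omega\,s_0\,\underline{\rm Hom}(X_+,f_cKGL_{(\ell)}),\qquad c\ge0 .$$
By (1) for $A=k$ and Proposition 6, its layers are $F_c/F_{c+1}=EM(B_c)_{(\ell)}$.

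The dual of $X_+$ is $(-d)$-effective, by Mayer–Vietoris for a cover trivializing the tangent bundle. So $\underline{\rm Hom}(X_+,f_{d+1}KGL_{(\ell)})$ is $1$-effective, and $F_{d+1}=0$.

The functor $\underline{\rm Hom}(X_+,-)$ preserves the condition $f_0=0$. So we may omit $f_0$ in the definition of $F_0$. Quillen's decomposition and (1) then give
$$F_0\simeq\mathbb Z_{(\ell)}\oplus\mathbb Z_{A,(\ell)}^{\oplus d}.$$
The first summand comes from pullback, so it maps isomorphically to $F_0/F_1=\mathbb Z_{(\ell)}$. Thus $F_1\simeq\mathbb Z_{A,(\ell)}^{\oplus d}$.

Choose $a$ to be a primitive root modulo $\ell$. Under Bott periodicity, $T^{-c}\wedge\psi$ multiplies the rank by $a^c$. By faithfulness in (F2), $\psi$ therefore acts on $s_cKGL_{(\ell)}$ as $a^c$. Hence it acts on $F_c/F_{c+1}$ as $a^c$.

For $1\le c\le d$, the operator $\prod_{c<j\le d}(\psi-a^j)$ kills the homotopy sheaves of $F_{c+1}$. It acts on $F_c/F_{c+1}$ as a unit, because $a,\dots,a^d$ are distinct modulo $\ell$. So the long exact sequence of homotopy sheaves for $F_{c+1}\to F_c\to F_c/F_{c+1}$ breaks into split short exact sequences. Consequently $B_{c,(\ell)}$ is a sheaf in degree $0$, and it is a direct summand of $\mathbb Z_{A,(\ell)}^{\oplus d}$.

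**Conclusion.** The two localizations show that $B_c$ is a torsion-free sheaf with transfers, and that
$$B_c=\mathbb Z[1/\ell]\cap B_{c,(\ell)}\quad\text{inside }B_c\otimes\mathbb Q=\mathbb Q .$$

Since $\mathbb Z_A\otimes\mathbb Q=\mathbb Q$, every map of sheaves $\mathbb Z_{A,(\ell)}\to\mathbb Q$ is multiplication by a rational number. In particular $\operatorname{End}(\mathbb Z_{A,(\ell)})=\mathbb Z_{(\ell)}$. Idempotent matrices over this local ring are diagonalizable, so the rank one summand $B_{c,(\ell)}$ is isomorphic to $\mathbb Z_{A,(\ell)}$.

As a subsheaf of $\mathbb Q$, it therefore equals $\ell^m\mathbb Z_{A,(\ell)}$ for some $m\in\mathbb Z$. Hence $B_c=\ell^m\mathbb Z_A\simeq\mathbb Z_A$. This isomorphism respects transfers, since on both sides they are induced from $\mathbb Q$. ∎

## 6. The application to reduced norms

For completeness we recover the two corollaries in the introduction of [KL]. The deduction is theirs, except that we avoid their cocycle computation of a boundary map. The vanishing of $SK_2$ was also proved by Merkurjev and Suslin [MS].

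**Corollary 7.** *Let $A$ have square-free index $e$, let $X$ be its Severi–Brauer variety, and let $n\ge0$. The map $H^m(k,\mathbb Z_A(n))\to H^m(k,\mathbb Z(n))$ is bijective for $m<n$, and the sequence*
$$0\to H^n(k,\mathbb Z_A(n))\to K_n^M(k)\xrightarrow{\cup[A]}H^{n+2}_{\rm et}(k,\mathbb Z/e(n+1))\to H^{n+2}_{\rm et}(k(X),\mathbb Z/e(n+1))$$
*is exact. For $n\le2$ its first map is $\operatorname{Nrd}:K_n(A)\to K_n(k)$. In particular $SK_1(A)=SK_2(A)=0$.*

*Proof.* We use the following connectivity property [B, Proposition 4]: if $E$ is effective and $\omega E$ is connective, then $\omega(T^w\wedge E)$ is $w$-connective for $w\geq0$. Hence $f_wK^A$ is $w$-connective, and $H^m(k,\mathbb Z_A(w))=0$ for $m>w$.

*Reduction to prime degree.* The assertions about cohomology can be checked after localizing at a prime $\ell$. Let $A'$ be the $\ell$-primary division component of $A$, with Severi–Brauer variety $X'$. Then $\mathbb Z_{A,(\ell)}=\mathbb Z_{A',(\ell)}$. The $\ell$-primary kernels of restriction to $k(X)$ and $k(X')$ agree, because $X'$ has a point over $k(X)$ and $X$ has a point of degree prime to $\ell$ over $k(X')$.

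The split case is trivial, so we may assume that $A$ is a division algebra of degree $\ell$, and we use $\mathbb Z_{(\ell)}$-coefficients. Here $\ell\ne\operatorname{char}k$, since $k$ is perfect.

*Cohomology.* Let $\bar H^*(Y,M)$ be the cohomology of the cone of $R\Gamma_{\rm Nis}(Y,M)\to R\Gamma_{\rm et}(Y,M)$. As in [KL], we use the Beilinson–Lichtenbaum theorem [V3] in weights $w\le n+1$. For smooth connected $Y$ it gives
$$\bar H^m(Y,\mathbb Z(w))=0\ \ (m\le w+1),\qquad\bar H^{w+2}(Y,\mathbb Z(w))\subset H^{w+2}_{\rm et}(k(Y),\mathbb Z(w)),\tag{2}$$
with equality when $Y=\operatorname{Spec}k$.

We show by induction on $n$ that $\bar H^m(k,\mathbb Z_A(n))=0$ for $m<n$. Let $C=f_0\underline{\rm Hom}(M(X),\mathbb Z(n+1))$. Then $f_{n+2}C=0$. By Theorem 2 and duality, the slices of $C$ are $\mathbb Z(n+1)$ and the $\mathbb Z_A(n+1-j)[-2j]$ for $1\le j\le\min(\ell-1,n+1)$.

For $m\le n+3$, both maps
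$$\bar H^m(k,f_nC)\to\bar H^m(k,C)\to\bar H^m(X,\mathbb Z(n+1))$$
are injective. For the first, the induction hypothesis shows that the slices with $j\ge2$ have no $\bar H^*$ in degrees $\le n+2$. For the second, apply (2) to $X_L$ for all finite extensions $L/k$ and sheafify on $k_{\rm et}$. This shows that the cone of $R\Gamma_{\rm et}(k,C)\to R\Gamma_{\rm et}(X,\mathbb Z(n+1))$ lies in degrees $\ge n+3$, while the corresponding Nisnevich map is an isomorphism.

The top two slices form a triangle
$$\mathbb Z(n+1)\to f_nC\to\mathbb Z_A(n)[-2].$$
Its first map is pullback to $X$, and its boundary is a twist and shift of a fixed map $\partial:\mathbb Z_A\to\mathbb Z(1)[3]$. Its long exact sequence, combined with (2), completes the induction and gives an exact sequence
$$0\to\bar H^n(k,\mathbb Z_A(n))\to H^{n+3}_{\rm et}(k,\mathbb Z(n+1))\to H^{n+3}_{\rm et}(k(X),\mathbb Z(n+1)).\tag{3}$$

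The map $\mathbb Z_A(n)\to\mathbb Z(n)$ is an isomorphism over a splitting field. So (2) gives $H^m_{\rm et}(k,\mathbb Z_A(n))=H^m(k,\mathbb Z(n))$ for $m\le n$. This yields the asserted bijections and an exact sequence
$$0\to H^n(k,\mathbb Z_A(n))\to K_n^M(k)\to\bar H^n(k,\mathbb Z_A(n))\to0 .$$

Splice this with (3). The resulting middle map is, up to sign, cup product with the class $\partial_{\rm et}\in H^3_{\rm et}(k,\mathbb Z(1))=\operatorname{Br}(k)$. The case $n=0$ shows that $\partial_{\rm et}$ has order $\ell$ and generates the kernel of restriction to $k(X)$. That kernel contains $[A]\ne0$. So $\partial_{\rm et}$ is a unit multiple of $[A]$, and replacing it by $[A]$ preserves exactness. Finally, by (2), the $\ell$-torsion of $H^{n+3}_{\rm et}(F,\mathbb Z(n+1))$ is $H^{n+2}_{\rm et}(F,\mathbb Z/\ell(n+1))$ for $F=k$ and $F=k(X)$. This proves the exact sequence.

*$K$-theory.* Return to the original $A$ and integral coefficients. By Theorem 1 and the bijections just proved, $s_wK^A(k)$ has homotopy only in degree $w$ for $w=0,1$. Connectivity then gives isomorphisms
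$$K_n(A)\xleftarrow{\ \sim\ }\pi_nf_nK^A(k)\xrightarrow{\ \sim\ }H^n(k,\mathbb Z_A(n))\qquad(n\le2).$$
For $A=k$ these match symbols up to sign, since maps of spectra commute with the action of units $S^0\to\mathbb G_m$. We obtain injections $\nu:K_n(A)\to K_n(k)$ for $n\le2$.

The tautological bundle gives a Morita map $X_+\wedge KGL^A\to KGL$, compatible with Bott periodicity. It induces compatible maps $X_+\wedge f_nKGL^A\to f_nKGL$. On zeroth slices we obtain a map
$$H\mathbb Z_A\to f_0\underline{\rm Hom}(X_+,H\mathbb Z)=H\mathbb Z ,$$
which is the inclusion by faithfulness in (F2). Hence $\nu$ followed by $K_n(k)\to K_n(k(X))$ is the Morita map $K_n(A)\to K_n(k(X))$. For $n\le2$ this property characterizes the reduced norm, because $K_n(k)\to K_n(k(X))$ is injective [S1]. So $\nu=\operatorname{Nrd}$. ∎
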